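\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\newcommand{\agot}{\mathfrak{a}}
\newcommand{\hgot}{\mathfrak{h}}
\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\ngot}{\mathfrak{n}}
\newcommand{\pgot}{\mathfrak{p}}
\newcommand{\qgot}{\mathfrak{q}}
\newcommand{\tgot}{\mathfrak{t}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\mm}{\mathrm{m}}
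\newcommand{\tr}{\mathbf{Tr}}
\newcommand{\clif}{\mathbf{c}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\indice}{\operatorname{Index}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\spinq}{\Qcal_{\mathrm{spin}}}
\newcommand{\spinc}{\ensuremath{\mathrm{Spin}^c}}

\begin{document}

\title{Spin-quantization commutes with singular reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the multiplicities in the Spin-quantization of a Hamiltonian manifold are indices of Dirac operators on the reduced spaces themselves, whatever their singularities. On the regular part of a reduced space the Dirac operator is essentially self-adjoint with compact resolvent, so no desingularization is needed. The result holds for proper moment maps and for all compact Lie groups, connected or not. Along the way we extend the \spinc{} multiplicity formula of Paradan--Vergne and Hochs--Song to disconnected groups.
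\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $K$ be a compact connected Lie group and $(M,\omega,\Phi)$ a compact connected Hamiltonian $K$-manifold. Suppose that $M$ is Spin-prequantized, that is, equipped with an equivariant \spinc{} structure whose determinant prequantizes $(2\omega,2\Phi)$. The index of its Dirac operator is the Spin-quantization $\spinq^K(M)\in R(K)$.

Let $\sigma$ be the smallest face of the Weyl chamber $\tgot^*_+$ whose closure contains $\Phi(M)\cap\tgot^*_+$. Write $K_\sigma$ for its stabilizer, and $\rho$, $\rho_\sigma$ for the half sums of the positive roots of $K$, $K_\sigma$. Paradan \cite{Par12} proved that
\begin{equation}\label{eq:paradan}
\spinq^K(M)=\sum_{\mu\in\widehat K\cap\overline\sigma}\spinq(M^\sigma_\mu)\,V^K_\mu,
\qquad M^\sigma_\mu=\Phi^{-1}(\mu+\rho-\rho_\sigma)/K_\sigma .
\end{equation}
When $M^\sigma_\mu$ is singular, the integer $\spinq(M^\sigma_\mu)$ is not defined on that space. It is the index on a different reduced space, obtained by a small generic shift of the level.

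Formula (\ref{eq:paradan}) was extended to compact \spinc{} manifolds by Paradan--Vergne \cite{PV17}, and to proper \spinc{} moment maps by Hochs--Song \cite{HS}. Both papers assume the group connected, and both keep the shift. The difficulty is already present for the Guillemin--Sternberg principle without metaplectic correction: Meinrenken and Sjamaar \cite{MS} desingularize because no elliptic operator on the singular quotient presents itself (see also \cite{Sj}). For circle actions, Delarue--Ioos--Ramacher \cite{DIR} have given an intrinsic cohomological formula for the uncorrected Riemann--Roch number, with additional terms at the singularities.

Our purpose is to remove both the shift and the connectedness assumption. Let $M^{\sigma,\reg}_\mu\subset M_\mu^\sigma$ be the set of orbits whose stabilizer has the smallest dimension occurring in $M$. This is an orbifold, possibly empty, which inherits a \spinc{} structure and a connection on its determinant. An invariant $\omega$-compatible metric on the slice $\Phi^{-1}(\sigma)$ induces a metric on it, which is in general incomplete with unbounded curvature. Let $D_\mu$ be the resulting Dirac operator, acting on smooth compactly supported spinors.

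\begin{theo}\label{theo:A}
For every invariant compatible metric on $\Phi^{-1}(\sigma)$ and every $\mu\in\widehat K\cap\overline\sigma$, the operator $D_\mu$ is essentially self-adjoint and its closure has compact resolvent. Moreover
$$
\spinq^K(M)=\sum_{\mu\in\widehat K\cap\overline\sigma}\indice(D_\mu)\,V^K_\mu .
$$
\end{theo}

Thus no boundary condition has to be chosen at the singularities, and they contribute no extra term.

Theorem \ref{theo:A} is a special case of a statement about an arbitrary compact Lie group $G$, with identity component $K$. Let $\Gamma_\mu\subset G$ be the subgroup preserving $\tgot^*_+$ and the dominant weight $\mu$. It acts on the space $\mm_\mu(V)$ of highest weight vectors of weight $\mu$ in a $G$-module $V$, and these $\Gamma_\mu$-modules determine $V$. A generic shift is usually not fixed by $\Gamma_\mu$, so the shifted reduced spaces do not carry this action (Example \ref{ex:conifold}).

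In Section \ref{sec:def} we attach to a \spinc{} $G$-manifold with proper moment map its quantization $\Qcal^G(M)$, reduced spaces $M_\mu$, and localized indices $\Qcal(M_\mu)\in R(\Gamma_\mu)$. We call $M_\mu$ \emph{tame} when the curvature form of the relevant slice is non-degenerate at the singular points of the level set. This is automatic at regular values, and at all values in the Hamiltonian case. The main result is the following.

\begin{theo}\label{theo:B}
Let $G$ be a compact Lie group, and let $M$ be an even-dimensional equivariant \spinc{} manifold with proper moment map. Let $\mu$ be a dominant weight.
\begin{itemize}
\item[a)] We have $\mm_\mu(\Qcal^G(M))=\Qcal(M_\mu)$ in $R(\Gamma_\mu)$.
\item[b)] If $M_\mu$ is tame, then for every adapted metric the Dirac operator $D_\mu$ of $M_\mu^{\reg}$ is essentially self-adjoint with compact resolvent, and
$$
\mm_\mu(\Qcal^G(M))=\indice_{\Gamma_\mu}(D_\mu).
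$$
\end{itemize}
\end{theo}

For connected $G$, part a) is the theorem of \cite{PV17,HS}; the case of extra symmetries commuting with $K$ is also noted in \cite{PV17}. To our knowledge, part a) is new for general $G$, and part b) is new at singular values even for a torus. Some hypothesis is needed in b), since the level set of a general \spinc{} moment map need not contain any open piece that is a manifold. We make no claim about singular quotients without the metaplectic correction.

\medskip

Here is an outline of the proof. Part a) uses the localization method of \cite{Par01,Par12,PV19}. We localize with respect to the maximal torus after inserting a Bott element, as in \cite[\S4]{Par01} and \cite{LS}. The key inequality of \cite{Par12,PV17} then becomes a sum of three non-negative terms.

For part b) we may assume that the identity component is a torus $T$. We view the slice $Y$ as a reduction of $Y\times\T^*T$, and let the metric of $\T^*T$ degenerate. This combines a Cheeger deformation \cite{Ch} with a stretching of the moment map. The scalar curvature stays bounded from below, for the same reason that holomorphic sectional curvature increases under K\"ahler reduction \cite[Ch.~VII]{Ko}. The curvature of the determinant bundle stays bounded, and this is where the metaplectic correction is used. The Lichnerowicz formula then gives a uniform $H^1$ estimate, which survives in the singular limit. Degenerations of a similar kind were studied by Hattori--Yamashita \cite{HY} for Lagrangian fibrations and toric manifolds.

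\medskip

{\bf Notations.} We identify $\kgot$ and $\kgot^*$ by a $G$-invariant scalar product. We fix a maximal torus $T\subset K$ and write $\kgot=\tgot\oplus\pgot$. The sum of the positive root spaces is $\ngot$, and $\widehat K$ is the set of dominant weights. The normalizer $\Gamma\subset G$ of $(\tgot,\tgot^*_+)$ satisfies $K\Gamma=G$ and $K\cap\Gamma=T$. The irreducible $G$-modules containing $V^K_\mu$ correspond bijectively, through $\mm_\mu$, to the irreducible $\Gamma_\mu$-modules on which $T$ acts by $\mu$. We write $\widehat R(G)$ for the group of formal sums of irreducible modules. If a group $H$ with identity component $T$ fixes $\mu$, the part of $E\in\widehat R(H)$ of $T$-weight $\mu$ is denoted $E_{[\mu]}\in R(H)$. Finally $X_M(m)=\frac{d}{dt}|_{0}\,e^{-tX}m$, and $\phi_M(m)=\phi(m)_M(m)$ for a map $\phi:M\to\kgot$.

\section{\spinc-quantization and reduced spaces}\label{sec:def}

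\subsection{Quantization: definitions}

Let $\Scal$ be a $G$-equivariant graded spinor bundle on an even-dimensional $G$-manifold $M$, with $\clif(v)^2=-|v|^2$. When the metric is changed we keep $\Scal$, and compose $\clif$ with the positive isometry between the two metrics. We fix an invariant Hermitian connection on $\det\Scal$, with curvature $-2i\Omega$. It determines a Clifford connection $\nabla$, a Dirac operator, and a moment map $\Phi:M\to\kgot$, with
\begin{equation}\label{eq:kostant}
\Lcal(X)-\nabla_{X_M}=i(\Phi,X)+r(X),\qquad d(\Phi,X)=-\iota(X_M)\Omega .
\end{equation}
Here $r(X)$ is, up to sign, the spin lift of the skew endomorphism $\nabla X_M$, so that $|r(X)|\leq C|\nabla X_M|$.

If $X$ acts on a Euclidean space $E$ with rotation speeds $a_j\geq0$, we put $\tr_X|E|=\sum a_j$. At a zero $m$ of $X_M$, the largest eigenvalue of $\frac1iX$ on $\Scal_m$ is $(\Phi(m),X)+\frac12\tr_X|\T_mM|$. We write $\Phi=\Phi_\tgot+\Phi_\pgot$.

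\begin{lem}\label{lem:finite}
Let $\lambda\in\tgot$ and let $\chi\geq0$ be a non-increasing function. Put $\phi=\Phi_\tgot-\chi(|\Phi|^2)\lambda$. Then $\Phi$ takes finitely many values on each compact subset of $\{\Phi_\pgot=0,\ \phi_M=0\}$.
\end{lem}

\begin{proof}
For $m$ in this set, let $\hgot=\tgot_m$ and let $F$ be the component of $M^\hgot$ through $m$. Only finitely many pairs $(\hgot,F)$ occur. By (\ref{eq:kostant}), the projection of $\Phi$ on $\hgot$ is a constant $a_F$ along $F$. Since $\phi(m)\in\hgot$, we have $\Phi(m)=a_F+\chi(x)\lambda'$, where $x=|\Phi(m)|^2$ and $\lambda'$ is the component of $\lambda$ orthogonal to $\hgot$. The equation $x=|a_F|^2+\chi(x)^2|\lambda'|^2$ has at most one solution.
\end{proof}

Assume that $\Phi$ is proper, and let $\kappa=\Phi_M$. Taking $\chi=0$, we see that the values of $|\Phi|$ at the zeros of $\kappa$ form a discrete set. For $R$ outside this set, the symbol $\clif(v-\kappa)$ is transversally elliptic on $M_{<R}=\{|\Phi|<R\}$. Let $\Qcal_R^G(M)\in\widehat R(G)$ be its index \cite{At}. Theorem \ref{theo:loc} shows that each multiplicity is eventually constant in $R$. As in \cite{MZ,Par11}, we set
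$$
\Qcal^G(M)=\lim_{R\to\infty}\Qcal^G_R(M).
$$
For compact $M$, this is the index of the Dirac operator.

\subsection{Reduction by a torus}\label{sec:red-torus}

Let $H$ be a compact Lie group with identity component $T$, and let $\mu$ be an $H$-fixed weight. Let $Y$ be an $H$-manifold with a spinor bundle $\Scal$, curvature form $\Omega$ and moment map $\Phi^Y$. Put $\Psi=\Phi^Y-\mu$, and suppose that $Z=\Psi^{-1}(0)$ is compact.

\begin{lem}\label{lem:primitive}
In a neighborhood of $Z$ we have $|(\Psi,X)|\leq C|X_Y|$ for all $X\in\tgot$.
\end{lem}

\begin{proof}
Near $z\in Z$, write $Y=T\times_{T_z}V$ with $V$ a linear representation. Write $X=X'+X''$ with $X'\in\tgot_z$ and $X''\perp\tgot_z$. At $[1,v]$ the norm $|X_Y|$ is comparable to $|X'v|+|X''|$. Clearly $|(\Psi,X'')|\leq C|X''|$. Integrating (\ref{eq:kostant}) along the segment $[0,v]$ gives $|(\Psi,X')|\leq C|X'v|\,|v|$.
\end{proof}

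In particular, near $Z$ the field $\Psi_Y$ vanishes only on $Z$. We define
\begin{equation}\label{eq:Qloc}
\Qcal(Y,\mu)=\big(\indice_H\,\clif(v-\Psi_Y)|_U\big)_{[\mu]}\in R(H),
\end{equation}
where $U$ is a small invariant neighborhood of $Z$. For $H=T$, this is the integer which is computed by a generic shift in \cite[\S3.4]{Par12} and \cite[\S5.1]{PV17}.

On a component of $Y$ meeting $Z$, the map $\Psi$ takes values in the orthogonal complement $\agot\subset\tgot$ of the generic infinitesimal stabilizer. A point $z\in Z$ is \emph{regular} if $d\Psi_z$ maps onto $\agot$. Its infinitesimal stabilizer is then the generic one, and the converse holds if $\Omega_z$ is non-degenerate. We write $Z=Z^\reg\sqcup Z^\sing$.

\begin{defi}
The reduced space $Z/T$ is \emph{tame} if $\Omega$ is non-degenerate at every point of $Z^\sing$. An $H$-invariant metric $g$ on $Y$ is then \emph{adapted} if, near $Z^\sing$, it equals $\Omega(\cdot,J\cdot)$ for an almost complex structure $J$.
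\end{defi}

Adapted metrics exist, by a partition of unity. The orbifold $\Xcal=Z^\reg/T$ carries the quotient metric $g_\Xcal$. For $z\in Z^\reg$, consider the two injective maps $X\mapsto X_Y(z)$ and $X\mapsto\grad_z(\Psi,X)$ from $\agot$ to $\T_zY$. Let $e$ and $\nu$ be the isometric factors in their polar decompositions. Put
$$
\Scal_\Xcal=\big\{u\in\Scal|_{Z^\reg}\ :\ \big(\clif(\nu(X))+i\,\clif(e(X))\big)u=0\ \text{ for all }X\in\agot\big\}.
$$
This is a graded spinor bundle for the pull-back of $\T\Xcal$, and
\begin{equation}\label{eq:S-split}
\Scal|_{Z^\reg}\simeq\Scal_\Xcal\otimes\textstyle\bigwedge\agot_\C .
\end{equation}
A \emph{spinor on $\Xcal$} is a section of $\Scal_\Xcal$ of $T$-weight $\mu$. Since $\Psi=0$ on $Z$, the connection of $\det\Scal\otimes\C_{-2\mu}$ descends to $\Xcal$. Together with $g_\Xcal$ it defines a Dirac operator $D_\Xcal$, which commutes with $H$.

Suppose that $Y$ is symplectic, $g$ is compatible, and $\Scal=\bigwedge_J\T Y\otimes\tilde L$. Then $e=J\nu$, and the bundle of spinors on $\Xcal$ is $\bigwedge_J\T\Xcal\otimes(\tilde L\otimes\C_{-\mu})/T$. This is the reduced Spin-prequantization of \cite[\S2.4]{Par12}.

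The following theorem is proved in Section \ref{sec:torus}.

\begin{theo}\label{theo:torus}
Suppose that $Z/T$ is tame and that $g$ is adapted. Then $D_\Xcal$ is essentially self-adjoint on smooth compactly supported spinors, its closure has compact resolvent, and $\indice_H(D_\Xcal)=\Qcal(Y,\mu)$.
\end{theo}

\subsection{Slices}\label{sec:slices}

We return to the $G$-manifold $M$. For a face $\tau$ of $\tgot^*_+$, let $U_\tau=K_\tau\cdot\{\xi\in\tgot^*_+: K_\xi\subset K_\tau\}$. By equivariance, $\Phi^{-1}(U_\tau)$ is a submanifold and $K\times_{K_\tau}\Phi^{-1}(U_\tau)$ is open in $M$. Let $Y_\tau$ be the union of the components of $\Phi^{-1}(U_\tau)$ on which $[K_\tau,K_\tau]$ acts trivially. Then $\Phi(Y_\tau)\subset\tau$.

The normal bundle of $Y_\tau$ is trivial with fibre $\qgot_\tau=\kgot_\tau^\perp$. We give $\qgot_\tau$ the complex structure whose weights are positive roots. The relation
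$$
\Scal|_{Y_\tau}\simeq\textstyle\bigwedge\qgot_\tau\otimes\Scal_\tau
$$
defines a graded spinor bundle $\Scal_\tau$ on $Y_\tau$. Its curvature form is $\Omega|_{Y_\tau}$ and its moment map is $\Phi-(\rho-\rho_\tau)$.

For $\mu\in\widehat K$, the group $\Gamma_\mu$ acts on
$$
Y(\mu)=\bigsqcup_{\tau\,:\ \mu\in\overline\tau}Y_\tau .
$$
We are in the setting of Section \ref{sec:red-torus}, with $\Psi=\Phi-(\mu+\rho-\rho_\tau)$ on $Y_\tau$. The zero set $Z_\mu$ of $\Psi$ is compact because $\Phi$ is proper. We put
$$
M_\mu=Z_\mu/T,\qquad M_\mu^\reg=Z_\mu^\reg/T,\qquad \Qcal(M_\mu)=\Qcal(Y(\mu),\mu),
$$
and we write $D_\mu$ for the Dirac operator of $M_\mu^\reg$.

\begin{theo}\label{theo:loc}
If $R>2|\mu+\rho|+|\rho|$, then $\mm_\mu(\Qcal^G_R(M))=\Qcal(M_\mu)$ in $R(\Gamma_\mu)$.
\end{theo}

\section{Localization on the slices}

In this section we prove Theorem \ref{theo:loc}. We use the standard properties of the index of transversally elliptic symbols: homotopy invariance, excision, multiplicativity, induction and the Thom isomorphism. They hold for all compact Lie groups; see \cite[Lectures 3, 4, 6]{At} and \cite{PV19}.

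\subsection{A vanishing criterion}

Let $H$ have identity component $T$, and let $U$ be an $H$-manifold with spinor bundle $\Scal$ and moment map $\Phi^U$. Let $W$ be an equivariant graded Clifford module over a Euclidean $H$-module $\pgot$. For equivariant maps $\phi:U\to\tgot$ and $b:U\to\pgot$, consider the product symbol on $\Scal\otimes W$
$$
\Sigma(\phi,b)(m,v)=\clif(v-\phi_U(m))\boxtimes\clif_W(b(m)).
$$
Among the vectors orthogonal to the orbits, its characteristic set is $C=\{\phi_U=0,\ b=0\}$. The next lemma is a variant of the criterion of \cite[\S6]{Par01}.

\begin{lem}\label{lem:vanish}
Suppose that $C$ is compact and that $\phi$ is equal on $C$ to an $H$-fixed vector $\beta$. Then every $T$-weight $\gamma$ occurring in $\indice_H\Sigma(\phi,b)$ satisfies
$$
(\gamma,\beta)\ \geq\ \min_{m\in C}\Big[(\Phi^U(m),\beta)+\tfrac12\tr_\beta|\T_mU|\Big]+\min_{w}\,(w,\beta),
$$
where $w$ runs over the weights of $W$.
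\end{lem}

\begin{proof}
Let $F$ be a small invariant neighborhood of $C$ in $U^\beta$, all of whose components meet $C$. By excision we work near the zero section of its normal bundle $\pi:N\to F$. Choose an invariant connection on $N$. The field $X_N$ is the sum of the horizontal lift of $X_F$ and of a vertical field $n\mapsto L(X)n$, where $L(\beta)$ is invertible. Hence $(L(X)n,L(\beta)n)>0$ for $n\neq0$ and $X$ close to $\beta$.

First deform $(\phi,b)$ linearly to $(\pi^*\phi,\pi^*b)$. The map to $\tgot$ stays close to $\beta$, so its vector field can vanish only on $F$, where nothing changes. Next deform the vertical part $L(\pi^*\phi)n$ linearly to $L(\beta)n$. The deformed field has positive scalar product with the orbit direction $(\pi^*\phi)_N$, except where $n=0$ and $\phi_F=0$. So the characteristic set remains equal to $C$.

We have obtained the product of a symbol on $F$ with Atiyah's symbol $\clif(v-\beta_N)$ on the fibres. Give $N$ the complex structure for which $\frac1i\beta$ is positive. By Atiyah's computation \cite[Lecture 6]{At} and multiplicativity, the index is a sum over $k\geq0$ of indices of symbols on $F$. Up to grading, these act on the bundles $\Scal^{\mathrm{top}}\otimes\mathrm{Sym}^kN\otimes W$, where $\Scal^{\mathrm{top}}\subset\Scal|_F$ is the eigenbundle of $\frac1i\beta$ with largest eigenvalue. Since $\beta$ acts trivially on $F$, its eigenvalues on sections are among its eigenvalues on the fibres.
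\end{proof}

\subsection{Passage to the maximal torus}

From now on $\pgot=\tgot^\perp\subset\kgot$ and $W=\bigwedge\ngot^*$, which is a $\Gamma$-equivariant spinor module for $\pgot$.

\begin{lem}\label{lem:abel}
We have $\mm_\mu(\Qcal_R^G(M))=\big(\indice_{\Gamma_\mu}\Sigma(\Phi_\tgot,\Phi_\pgot)|_{M_{<R}}\big)_{[\mu]}$.
\end{lem}

\begin{proof}
Restricting to $K\Gamma_\mu$, we may assume that $\Gamma=\Gamma_\mu$. Let $E$ be an irreducible $\Gamma$-module on which $T$ acts by $\mu$. For a $G$-module $V$, the Euler characteristic of the complex $V\otimes\bigwedge\ngot^*$ gives $(V\otimes W)_{[\mu]}=\mm_\mu(V)$. Indeed, by Kostant's theorem \cite{Kos}, the higher $\ngot$-cohomology of $V$ has no dominant weight.

The elliptic symbol $\clif_W\otimes E^*$ on $G/\Gamma$ has index $\mathrm{Ind}_\Gamma^G(W\otimes E^*)$ \cite{Bo}. By Frobenius reciprocity and multiplicativity, the multiplicity of $E$ in $\mm_\mu(\Qcal^G_R(M))$ is therefore the $G$-invariant part of the index of $\clif(v-\kappa)\boxtimes\clif_W\otimes E^*$ on $M_{<R}\times G/\Gamma\simeq G\times_\Gamma M_{<R}$. By the induction property, it is the $\Gamma$-invariant part of the index of
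$$
\clif(v-\kappa)\boxtimes\clif_W(j(v))\otimes E^*\quad\text{on }M_{<R}.
$$
Here $v$ is orthogonal to the $T$-orbits, and $j(v)\in\pgot$ is defined by $(j(v),X)=g(v,X_M)$ for $X\in\kgot$.

Deform $j(v)$ to $(1-t)j(v)+t\Phi_\pgot$. At a characteristic point we have $v=\kappa$, and pairing with $\Phi$ gives $(1-t)|\kappa|^2+t|\Phi_\pgot|^2=0$. If $t<1$ this forces $\kappa=0$. If $t=1$, then $\kappa$ is both tangent and orthogonal to the $T$-orbit, and again $\kappa=0$. So the characteristic set stays in a fixed compact set. Finally we may replace $\kappa$ by $(\Phi_\tgot)_M$, since the two fields agree where $\Phi_\pgot=0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:loc}}

Put $\lambda=\mu+\rho$ and $R_0=2|\lambda|+|\rho|$. Choose a smooth non-increasing function $\chi$, equal to $1$ near $[0,R_0^2]$ and to $0$ near $[R^2,\infty)$. Let $\phi=\Phi_\tgot-\chi(|\Phi|^2)\lambda$. Since $\phi=\Phi_\tgot$ near $\{|\Phi|=R\}$, we may replace $\Phi_\tgot$ by $\phi$ in Lemma \ref{lem:abel}.

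Let $C=\{\Phi_\pgot=0,\ \phi_M=0\}\cap M_{<R}$. For $m\in C$, put $a=\Phi(m)$, $\beta=\phi(m)$, and
$$
d(m)=(a-\lambda,\beta)+\tfrac12\tr_\beta|\T_mM|-\tfrac12\tr_\beta|\kgot| .
$$
By Lemma \ref{lem:finite}, $a$, $\beta$ and $d$ are locally constant on $C$. The minimum of $(w,\beta)$ over the weights of $W$ is $-(\rho,\beta)-\frac12\tr_\beta|\kgot|$. Apply Lemma \ref{lem:vanish} to the stabilizer of $a$ in $\Gamma_\mu$, and induce. We find that the part of $C$ where $d>0$ does not contribute to the weight $\mu$.

\begin{lem}
We have $d\geq0$ on $C$, and $\{d=0\}=Z_\mu$.
\end{lem}

\begin{proof}
If $|a|>R_0$, then $|\beta|>|\lambda|+|\rho|$. Since $\frac12\tr_\beta|\kgot|\leq|\rho||\beta|$, we get $d\geq|\beta|^2-(|\lambda|+|\rho|)|\beta|>0$.

Suppose that $|a|\leq R_0$, so that $\beta=a-\lambda$. Let $\mathfrak R_a^+$ be the set of positive roots orthogonal to $a$, and let $\rho_a$ be their half sum. For $\alpha\in\mathfrak R^+_a$ we have $(\alpha,\beta)=-(\alpha,\lambda)<0$. Hence $\frac12\tr_\beta|\kgot_a|=-(\beta,\rho_a)=(\lambda,\rho_a)$. The subspace $E_m=(d\Phi_m)^{-1}(\kgot_a)$ satisfies $\T_mM/E_m\simeq\kgot/\kgot_a$. It follows that
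\begin{equation}\label{eq:squares}
d(m)=|\beta+\rho_a|^2+(\lambda-\rho_a,\rho_a)+\tfrac12\tr_\beta|E_m| .
\end{equation}
For each simple root $\alpha$ of $\mathfrak R_a^+$ we have $(\lambda,\alpha^\vee)\geq1=(\rho_a,\alpha^\vee)$. As $\rho_a$ is a positive combination of these roots, all three terms of (\ref{eq:squares}) are non-negative.

If $d(m)=0$, then $a=\lambda-\rho_a$, so $(\mu+\rho,\alpha^\vee)=1$ for each simple root $\alpha$ of $\mathfrak R^+_a$. Such an $\alpha$ is then a simple root of $K$ orthogonal to $\mu$. These roots define a face $\tau$ with $\mu\in\overline\tau$, $a=\mu+\rho-\rho_\tau\in\tau$ and $\beta=-\rho_\tau$. Now $E_m$ is the tangent space of $\Phi^{-1}(U_\tau)$. The vanishing of the last term says that $\rho_\tau$ acts trivially on the component of $\Phi^{-1}(U_\tau)$ through $m$. The ideal of $\kgot_\tau$ generated by $\rho_\tau$ is $[\kgot_\tau,\kgot_\tau]$, so $m\in Y_\tau$, and hence $m\in Z_\mu$. Conversely, every point of $Z_\mu$ lies in $C$ and makes the three terms vanish.
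\end{proof}

It remains to compute the contribution of $Z_\mu\cap Y_\tau$, equivariantly for the stabilizer of $\tau$ in $\Gamma_\mu$. Near this set we identify $M$ with $\qgot_\tau\times Y_\tau$ by $(X,y)\mapsto e^Xy$. With $a=\mu+\rho-\rho_\tau$, we have $\Phi_\pgot(e^Xy)=[X,a]+o(|X|)$ as $(X,\Phi(y))\to(0,a)$. The map $X\mapsto[X,a]$ is skew and invertible on $\qgot_\tau$. We can thus deform $\Phi_\pgot$ linearly to $[X,a]$, and then to $X$, keeping $\{X=0\}$ as its zero set. We can also replace $\phi_M$ by the pull-back of its restriction to $Y_\tau$. That restriction is $\Psi_{Y_\tau}$, because $\rho_\tau$ acts trivially on $Y_\tau$.

Write $W=\bigwedge\overline{\qgot}_\tau\otimes\bigwedge\ngot_\tau^*$, with $\ngot_\tau=\ngot\cap(\kgot_\tau)_\C$. The symbol is now the product of $\clif(v-\Psi_{Y_\tau})\otimes\bigwedge\ngot_\tau^*$ with a symbol on $\qgot_\tau$. The latter is Clifford multiplication by $\T\qgot_\tau=\qgot_\tau\oplus\qgot_\tau$ on $\bigwedge\qgot_\tau\otimes\bigwedge\overline\qgot_\tau=\bigwedge(\qgot_\tau)_\C$. This is the Bott symbol, whose index is the trivial representation. So the contribution is
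$$
\Big(\indice\,\clif(v-\Psi_{Y_\tau})\otimes\textstyle\bigwedge\ngot_\tau^*\Big)_{[\mu]} .
$$
The element $\rho_\tau$ acts trivially on $Y_\tau$ and on $\Scal_\tau$, and it is orthogonal to $\mu$. Its eigenvalues on $\bigwedge^k\ngot_\tau^*$ are non-zero for $k>0$. Only $k=0$ survives, and summing over $\tau$ gives $\Qcal(M_\mu)$. \qed

\section{The torus case}\label{sec:torus}

We now prove Theorem \ref{theo:torus}.

\subsection{First reductions}

Tameness and the normal form below show that $Z$ is locally connected. Both sides of the index formula are compatible with disjoint unions and with induction. So we may assume that $Z$ and $Y$ are connected.

We may also assume that $\mu=0$. Indeed, let $n=|H/T|$ and let $\delta_\mu$ be the determinant of $\mathrm{Ind}_T^H\C_\mu$. On the finite cover $\{(h,z)\in H\times U(1):z^n=\delta_\mu(h)\}$ of $H$, the character $z$ extends $\mu$, and we twist $\Scal$ by its inverse.

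The identity component of the generic stabilizer in $T$ now acts trivially on $Y$ and on $\Scal$. Dividing by it, we assume that the generic stabilizer is finite, so that $\agot=\tgot$.

Near the orbit of $z\in Z^\sing$ the form $\Omega$ is symplectic. The normal form theorem \cite[\S41]{GS} gives a chart, which is a neighborhood of the base orbit in
\begin{equation}\label{eq:chart}
T\times_{T_z}(\tgot_z^\perp\times V_0\times\C^k),\qquad \Psi=\xi+\sum_{j=1}^k\ell_j\alpha_j,\qquad \ell_j=\tfrac12|z_j|^2 .
\end{equation}
Here $\xi\in\tgot_z^\perp$, the group $T_z$ acts diagonally on $\C^k$, and $\tgot_z$ acts trivially on $V_0$. The $\alpha_j$ are non-zero and span $\tgot_z$. Points of $Z$ at which all $\ell_j$ are positive are therefore regular.

\begin{lem}\label{lem:dichotomy}
Either $\Xcal=\emptyset$ and $\Qcal(Y,0)=0$, or in every chart (\ref{eq:chart}) there exist $p_1,\dots,p_k>0$ with $\sum p_j\alpha_j=0$.
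\end{lem}

\begin{proof}
Suppose that no such $p_j$ exist at some $z$. By Stiemke's theorem of the alternative, there is $X\in\tgot_z$ such that the numbers $(\alpha_j,X)$ are non-negative and not all zero. Thus $(\Psi,X)\geq0$ near $z$.

The set of points of $Z$ near which $(\Psi,X)\geq0$ is open in $Z$. It is also closed. Indeed, a limit point $z'$ is critical for $(\Psi,X)$, so $z'\in Z^\sing$ and $X\in\tgot_{z'}$. In the chart at $z'$ the function $(\Psi,X)$ is a quadratic form which has a local minimum, so it is non-negative. Hence $(\Psi,X)\geq0$ near all of $Z$.

Let $\beta$ be the sum of the $H/T$-translates of $X$. Then $(\Psi,\beta)\geq(\Psi,X)\geq0$ near $Z$, and $\beta\neq0$. Every point of $Z$ is critical for $(\Psi,\beta)$, so $Z^\reg=\emptyset$ and $Z\subset Y^\beta$.

For $t\in[0,1]$, Lemma \ref{lem:primitive} gives $(\Psi,\Psi+t\beta)=0$ at any zero of $(\Psi+t\beta)_Y$ near $Z$. This forces $\Psi=0$. So we may replace $\Psi$ by $\Psi+\beta$ in (\ref{eq:Qloc}). As $\beta$ acts non-trivially on the connected manifold $Y$, we have $\tr_\beta|\T Y|>0$ along $Z$. Lemma \ref{lem:vanish}, with $W=\C$ and $b=0$, shows that the weight $0$ does not occur.
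\end{proof}

In the first case the theorem is proved, so we assume that the second holds. Let $U$ be the component of $\{|\Psi|<\delta\}$ containing $Z$. We take $\delta$ so small that $\overline U$ is compact, that Lemma \ref{lem:primitive} holds on it, and that it is covered by two open regions: the \emph{compatible region}, where $g=\Omega(\cdot,J\cdot)$, and the \emph{regular region}, where $d\Psi$ is uniformly surjective. All estimates below take place on $U$. The constants $C$ are independent of $s\in(0,1]$.

\subsection{Deformation of the metric}

Give $P=Y\times T\times\tgot$ the metric $g\oplus s^2|d\vartheta|^2\oplus s^{-2}|d\xi|^2$. The torus acts freely, with generators $X_P=(X_Y,X,0)$, and preserves $\widetilde Y=\{\xi=\Psi(y)\}$. The quotient $\widetilde Y/T$ is $Y$, with the $H$-invariant metric $g_s$ given by
\begin{equation}\label{eq:gs}
|w|_s^2=\min_{X\in\tgot}\big(|w+X_Y|^2+s^2|X|^2\big)+s^{-2}|d\Psi(w)|^2 .
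\end{equation}
Since $d\Psi(X_Y)=0$, this formula gives
\begin{equation}\label{eq:small}
|X_Y|_s\leq s|X|,\qquad |d(\Psi,X)|_s\leq s|X| .
\end{equation}
It also gives $|w|_s\leq|w|$ when $d\Psi(w)=0$, and $|d\chi|_s\leq|d\chi|$ for every $T$-invariant function $\chi$.

Let $X,X'$ be the minimizers in (\ref{eq:gs}) for $w,w'$. Write $w=(w+X_Y)-X_Y$, and similarly for $w'$. By (\ref{eq:kostant}), the mixed terms of $\Omega(w,w')$ are of the form $(d\Psi(w'),X)$. Hence
\begin{equation}\label{eq:Omega}
|\Omega|_s\leq C .
\end{equation}

Let $\Gcal$ and $\Gcal'$ be the Gram matrices of $X\mapsto X_Y$ and $X\mapsto\grad(\Psi,X)$ for $g$. The ratio of the volume forms of $g_s$ and $g$ is $\big(\det(\Gcal'+s^2)/\det(\Gcal+s^2)\big)^{1/2}$. In the compatible region $\grad(\Psi,X)=-JX_Y$, so $\Gcal=\Gcal'$. In the regular region both matrices are uniformly invertible. So the two volume forms are uniformly comparable.

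At a point of $\widetilde Y$, let $\Hcal\subset\T\widetilde Y$ be the orthogonal complement of the orbit. Choose $X_a\in\tgot$ such that the vectors $(X_a)_P$ form an orthonormal basis of the tangent space to the orbit. Then $|X_a|\leq 1/s$ and $|(X_a)_Y|\leq1$. The O'Neill tensor $A$ of $\widetilde Y\to Y$ has components
$$
A_a(w,w')=\big(\nabla_w(X_a)_P,w'\big)=g\big(\nabla_{w_1}(X_a)_Y,w'_1\big),\qquad w,w'\in\Hcal,
$$
where $w_1,w'_1$ are the components of $w,w'$ along $Y$. In particular $|A|\leq C/s$.

\begin{prop}\label{prop:curv}
The scalar curvature and the Levi-Civita connection $\nabla^s$ of $g_s$ satisfy
$$
\mathrm{scal}_s\geq|A|^2-C,\qquad |\nabla^sX_Y|_s\leq Cs|X||A| .
$$
At a point $y$, and for $X=\Psi(y)$, we also have $|\nabla^sX_Y|_s\leq Cs$.
\end{prop}

\begin{proof}
The sectional curvatures of $P$ are bounded independently of $s$. Let $\II$ be the second fundamental form of $\widetilde Y$, restricted to $\Hcal$. The formulas of Gauss and O'Neill give
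\begin{equation}\label{eq:gauss}
\mathrm{scal}_s\geq-C+|\mathrm{trace}\,\II|^2-|\II|^2+3|A|^2 .
\end{equation}
The normal vectors to $\widetilde Y$ are the $n_X=(\grad(\Psi,X),0,-s^2X)$. The component of $\II(w,w')$ along a unit vector $n_X$ is $\pm\mathrm{Hess}(\Psi,X)(w_1,w'_1)$. In the regular region, $|n_X|=1$ implies $|X|\leq C$, so $|\II|\leq C$.

In the compatible region, extend $J$ to $P$ by $J(0,X,0)=(0,0,s^2X)$. Then $n_X=-JX_P$. So $\Hcal$ is $J$-stable, and the $n_{X_a}$ form an orthonormal basis of the normal space. Moreover
$$
\mathrm{Hess}(\Psi,X_a)(w_1,w_1')=A_a(w,Jw')-g\big((\nabla_{w_1}J)(X_a)_Y,w_1'\big).
$$
Since $|(X_a)_Y|\leq1$, we get $|\II|\leq|A|+C$. In both regions, (\ref{eq:gauss}) gives the first inequality.

The field $X_Y$ is the projection of the parallel field $(0,-X,0)$. Its horizontal lift is thus $(0,-X,0)+s^2\sum_a(X,X_a)(X_a)_P$. Differentiating in horizontal directions, we obtain
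$$
\nabla^sX_Y=s^2\sum_a(X,X_a)A_a .
$$
This gives the second inequality. For $X=\Psi(y)$, Lemma \ref{lem:primitive} gives $|(X,X_a)|\leq C$, so $|\nabla^sX_Y|_s\leq Cs^2|A|\leq Cs$.
\end{proof}

\subsection{A uniform estimate}

Let $D_s$ be the Dirac operator of $g_s$, the connection on $\det\Scal$ being unchanged. Put $\kappa=\Psi_Y$ and $h=1-|\Psi|^2/\delta^2$. On $L^2(U,\Scal;g_s)$, consider
$$
\Dcal_s=D_s-ih^{-4}\clif(\kappa),\qquad B_s=h^{1/2}\,\Dcal_s\,h^{1/2}.
$$

We use Braverman's theorem \cite[Theorems 2.9 and 5.5]{Br}, in the following form. Let a compact Lie group act on a complete \spinc{} manifold, and let $\kappa=\Psi_U$ have compact zero set. Let $f\geq0$ be an invariant function such that
$$
\frac{f^2|\kappa|^2}{|df||\kappa|+f\big(1+|\Psi|+|\kappa|+|\nabla\kappa|+|\Lcal(\Psi)-\nabla_\kappa|\big)+1}\longrightarrow\infty
\quad\text{at infinity}.
$$
Then $D-if\clif(\kappa)$ is essentially self-adjoint, and its equivariant $L^2$-index is the index of the symbol $\clif(v-\kappa)$.

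Fix $s$, and apply this to the complete metric $h^{-2}g_s$ on $U$, with $f=h^{-2}$. Near $\partial U$ the numerator is at least a positive multiple of $h^{-6}$, and the denominator is $O(h^{-3})$. By conformal covariance of the Dirac operator, Braverman's operator is unitarily equivalent to $B_s$. From now on $B_s$ denotes the self-adjoint closure, \emph{restricted to $T$-invariant sections}. We have
\begin{equation}\label{eq:braverman}
\indice_H(B_s)=\Qcal(Y,0)\qquad\text{for every }s.
\end{equation}

\begin{prop}\label{prop:apriori}
For small $s$ and all $u$ in the domain of $B_s$,
\begin{equation}\label{eq:apriori}
\|\nabla(hu)\|^2+\int_U\big(s^{-2}h^2+h^{-2}\big)|\Psi|^2|u|^2\ \leq\ C\big(\|B_su\|^2+\|u\|^2\big),
\end{equation}
where all norms and integrals refer to $g_s$.
\end{prop}

\begin{proof}
It suffices to treat smooth compactly supported $u$. Put $v=hu$. The Lichnerowicz formula \cite{LM}, Proposition \ref{prop:curv} and (\ref{eq:Omega}) give
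$$
\|\nabla v\|^2+\tfrac14\big\||A|v\big\|^2\leq\|D_sv\|^2+C\|v\|^2 .
$$
As $v$ is invariant, (\ref{eq:kostant}) reads $\nabla_\kappa v=-i|\Psi|^2v-r(\Psi)v$. Here $|\kappa|_s\leq s|\Psi|$ and $|r(\Psi)|\leq Cs|\Psi||A|$. So $s^{-1}|\Psi||v|\leq|\nabla v|+C|A||v|$, and therefore
\begin{equation}\label{eq:E0}
\|\nabla v\|^2+s^{-2}\big\||\Psi|v\big\|^2\leq C\big(\|D_sv\|^2+\|v\|^2\big).
\end{equation}

Put $F=h^{-4}$. On invariant sections, in an orthonormal frame $(e_j)$,
$$
\Dcal_s^2=D_s^2+F^2|\kappa|_s^2+2F|\Psi|^2-2iF\,r(\Psi)-i\sum_j\clif(e_j)\clif\big(\nabla^s_{e_j}(F\kappa)\big).
$$
By (\ref{eq:small}) and the last assertion of Proposition \ref{prop:curv}, we have $|r(\Psi)|+|\nabla^s\kappa|_s\leq Cs$. Also $|dF|_s\leq CsF/h$. The last two terms are thus bounded by
$$
CsF+Cs\,F|\kappa|_s/h\ \leq\ CsF+F^2|\kappa|_s^2+C's^2h^{-2}.
$$
Hence $\Dcal_s^2\geq D_s^2+F(2|\Psi|^2-Cs)$. For small $s$, the function $F$ is bounded on $\{|\Psi|^2\leq Cs\}$, so $\Dcal_s^2\geq D_s^2+F|\Psi|^2-C$.

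Finally $\Dcal_sv=B_su+\frac12\clif(dh)u$, and $|dh|_s\leq C$. Together with (\ref{eq:E0}), this proves (\ref{eq:apriori}).
\end{proof}

\subsection{The singular set}

The next two lemmas say that $Z^\sing$ is negligible, first for the metrics $g_s$ and then for their limit.

\begin{lem}\label{lem:nonconc}
For every $\varepsilon>0$ there is a $T$-invariant open neighborhood $\Ncal$ of $Z^\sing$ such that
$$
\int_\Ncal\varphi^2\leq\varepsilon\int_U\big(|d\varphi|_s^2+\varphi^2\big)
$$
for all $s\in(0,1]$ and all $T$-invariant functions $\varphi\in H^1_{\mathrm{loc}}(U)$.
\end{lem}

\begin{proof}
Take a chart (\ref{eq:chart}) and an invariant cut-off function $\chi$ supported in it. On invariant functions, the volume of $g_s$ is uniformly comparable to the Lebesgue measure in $\xi$, $V_0$, the $\ell_j$ and the angles $\arg z_j$.

With $p_j$ as in Lemma \ref{lem:dichotomy}, put $\Xi=\sum p_j\,\partial/\partial\ell_j$ and $t=\min_j\ell_j/p_j$. We may assume that $t<1$ on the support of $\chi$. The field $\Xi$ preserves the Lebesgue measure, and $t$ is the parameter along its trajectories. Since $d\Psi(\Xi)=0$, we have
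$$
|\Xi|_s^2\leq|\Xi|^2\leq C\sum_j\ell_j^{-1}\leq C/t .
$$
Along each trajectory, the Cauchy--Schwarz inequality gives, for $\psi=\chi\varphi$,
$$
\psi(t)^2\leq\log(1/t)\int_0^1t'\,|\Xi\psi|^2\,dt'\leq C\log(1/t)\int_0^1|d\psi|_s^2\,dt' .
$$
Integrating, we get $\int_{t<r}\psi^2\leq Cr\log(e/r)\int_U(|d\varphi|_s^2+\varphi^2)$.

In the chart, $Z^\sing\subset\{t=0\}$. Cover the compact set $Z^\sing$ by the interiors of finitely many sets $\{\chi=1\}$, and take $r$ small.
\end{proof}

\begin{lem}\label{lem:capacity}
There are compactly supported Lipschitz functions $\zeta_n:\Xcal\to[0,1]$ such that $\zeta_n\to1$ almost everywhere and $\|d\zeta_n\|_{L^2(\Xcal)}\to0$.
\end{lem}

\begin{proof}
In a chart, the volume of $g_\Xcal$ is the reduced Liouville measure. This is the product of Lebesgue measures on $V_0$, on a torus of angles, and on the cone $\{\ell\geq0,\ \sum\ell_j\alpha_j=0\}$. In particular $\Xcal$ has finite volume. The cone contains $p=(p_j)$, so each $\ell_j$ is a non-zero linear form on its span. Also $|d\ell_j|^2\leq C\ell_j$.

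Let $\gamma_n(\ell)$ be $0$ for $\ell\leq n^{-2}$, $1$ for $\ell\geq n^{-1}$, and affine in $\log\ell$ in between. Then
$$
\int|d\gamma_n(\ell_j)|^2\leq\frac{C}{(\log n)^2}\int_{n^{-2}}^{n^{-1}}\frac{d\ell}{\ell}=\frac C{\log n}.
$$
Take for $\zeta_n$ the product of the functions $1-\chi\big(1-\prod_j\gamma_n(\ell_j)\big)$ over the finitely many charts of the previous proof. It vanishes near $Z^\sing$. The terms of $d\zeta_n$ containing $d\chi$ tend to $0$ by dominated convergence.
\end{proof}

\subsection{The limit operator}

Let $\pi$ be the retraction onto $Z^\reg$ along normal geodesics. The map $(\pi,\Psi)$ identifies an invariant neighborhood of $Z^\reg$ with an open set $\Ocal\subset Z^\reg\times\tgot$, which we take star-shaped in $\tgot$. Put $\Psi=s\eta$. The sets $\Ocal_s=\{(z,\eta):(z,s\eta)\in\Ocal\}$ increase to $Z^\reg\times\tgot$ as $s\to0$.

We identify $\Scal$ over $\Ocal_s$ with the pull-back of (\ref{eq:S-split}), by parallel transport for $g_s$ along the rays of $\tgot$. After multiplication by the square root of the ratio of the measures, we get even $H$-equivariant partial isometries
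$$
I_s:L^2\big(\Xcal\times\tgot,\ \Scal_\Xcal\otimes\textstyle\bigwedge\tgot_\C\big)\longrightarrow L^2(U,\Scal;g_s)^T .
$$
The projection $I_s^*I_s$ is the restriction to $\Ocal_s/T$, so it tends strongly to the identity.

For an orthonormal basis $(\eta_a)$ of coordinates on $\tgot$, let $\nu_a,e_a$ be the corresponding vectors of Section \ref{sec:red-torus}. With a graded tensor product, put
$$
D_\infty=D_\Xcal\otimes1+1\otimes D_\tgot,\qquad D_\tgot=\sum_a\Big(\clif(\nu_a)\frac{\partial}{\partial\eta_a}-i\eta_a\clif(e_a)\Big).
$$
The square of $D_\tgot$ is $-\Delta+|\eta|^2-\dim\tgot+2q$ on $\bigwedge^q\tgot_\C$. So $D_\tgot$ has compact resolvent, and its kernel is spanned by the even $H$-invariant vector $e^{-|\eta|^2/2}\otimes1$.

\begin{lem}\label{lem:local}
On compact subsets of $\Xcal\times\tgot$, the coefficients of $I_s^*B_sI_s$ converge smoothly to those of $D_\infty$. The covariant derivative of invariant sections converges in the same sense to $\nabla^\infty=(\nabla^\Xcal,\partial_\eta,-i\eta)$.
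\end{lem}

\begin{proof}
Up to a finite cover, we have local coordinates $(x,\xi,\vartheta)$ on $\Ocal$, where $x$ is an orbifold chart of $\Xcal$, $\xi=\Psi$, and $X_Y=X\partial_\vartheta$. Write $g=\bar g+(\Gcal\theta,\theta)$, where $\theta=d\vartheta+\theta_0$ is a connection form, and where $\bar g$, $\Gcal$, $\theta_0$ involve only $(x,\xi)$. Formula (\ref{eq:gs}) becomes
$$
g_s=\bar g+s^{-2}|d\xi|^2+\big(s^2\Gcal(\Gcal+s^2)^{-1}\theta,\theta\big).
$$
In the coordinates $(x,\eta,\zeta)=(x,\xi/s,s\vartheta)$, the coefficients do not depend on $\zeta$. They converge smoothly to those of $g_\Xcal+|d\eta|^2+|d\zeta|^2$. Along $Z^\reg$, the positive isometry from $g$ to $g_s$ sends $\nu_a$ and $e_a$ to vectors which converge to $\partial_{\eta_a}$ and $\partial_{\zeta_a}$.

In an invariant frame, the connection of $\det\Scal$ is $d-2i((\xi,\theta)+\alpha)$, where $\alpha$ is a $1$-form in $(x,\xi)$. It converges to $d-2i((\eta,d\zeta)+\alpha|_{\xi=0})$, and $\alpha|_{\xi=0}$ gives the reduced connection on $\Xcal$. So $D_s$ converges to the Dirac operator of these product data. On sections independent of $\zeta$, that operator is $D_\infty$.

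Finally $h=1-s^2|\eta|^2/\delta^2\to1$, and $\kappa=s^2\sum_a\eta_a\partial_{\zeta_a}\to0$.
\end{proof}

From now on $D_\infty$ denotes the closure of this operator, initially defined on smooth compactly supported sections.

\begin{prop}\label{prop:compact}
Let $s\to0$ along a sequence, and let $u_s$ be such that $\|u_s\|+\|B_su_s\|$ is bounded. After passing to a subsequence, there is $u$ in the domain of $D_\infty$ such that $\|u_s-I_su\|\to0$ and $I_s^*B_su_s\to D_\infty u$ weakly.
\end{prop}

\begin{proof}
By (\ref{eq:apriori}), Lemma \ref{lem:local} and Rellich's theorem, a subsequence of $I_s^*u_s$ converges in $L^2_{\mathrm{loc}}$ to a section $u$, with $u$ and $\nabla^\infty u$ in $L^2$.

We check that no mass is lost. The weight in (\ref{eq:apriori}) is at least $|\Psi|^2/4s^2$ where $h\geq\frac12$, and at least $\delta^2/s$ where $h\leq\frac12$. Hence
$$
\int_{|\Psi|\geq Rs}|u_s|^2\leq C(R^{-2}+s).
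$$
On $\{|\Psi|\leq Rs\}$ we have $h\geq\frac12$ for small $s$. Apply Lemma \ref{lem:nonconc} to $\varphi=|hu_s|$, using Kato's inequality and (\ref{eq:apriori}). It shows that the mass of $u_s$ on $\Ncal\cap\{|\Psi|\leq Rs\}$ is at most $C\varepsilon$. For small $s$, the remaining set $\{|\Psi|\leq Rs\}\setminus\Ncal$ corresponds to a subset of a fixed compact subset of $\Xcal\times\tgot$. Therefore $\|u_s-I_su\|\to0$.

Next we approximate $u$ in the norm $\|u\|+\|\nabla^\infty u\|$, which dominates the graph norm of $D_\infty$. First cut off in $\eta$. Then replace $u$ by the bounded section $\min(1,n/|u|)\,u$. Then multiply by the functions of Lemma \ref{lem:capacity}, and finally mollify. The result is smooth and compactly supported, so $u$ is in the domain of $D_\infty$.

The weak convergence follows by pairing with test sections and using Lemma \ref{lem:local}.
\end{proof}

\subsection{Proof of Theorem \ref{theo:torus}}

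\emph{Self-adjointness.} Let $w\in L^2(\Xcal\times\tgot)$. Apply Proposition \ref{prop:compact} to $u_s=(B_s\pm i)^{-1}I_sw$. The limit $u$ lies in the domain of $D_\infty$ and satisfies $(D_\infty\pm i)u=w$. So $D_\infty\pm i$ are surjective, and $D_\infty$ is self-adjoint.

Put $\Rcal=(D_\infty+i)^{-1}$ and $\Rcal_s=(B_s+i)^{-1}$. Since the limit $u$ is now unique, Proposition \ref{prop:compact} gives the following property, along any sequence $s\to0$:
\begin{equation}\label{eq:star}
\begin{gathered}
\text{if $w_s$ is bounded and $I_s^*w_s\to w$ weakly,}\\
\text{then }\|\Rcal_sw_s-I_s\Rcal w\|\to0 .
\end{gathered}
\end{equation}

\emph{Compactness.} Let $w_n\to0$ weakly. Using (\ref{eq:star}) for each fixed $w_n$, choose $s_n\to0$ such that the three quantities
$$
\|\Rcal_{s_n}I_{s_n}w_n-I_{s_n}\Rcal w_n\|,\qquad \|I_{s_n}^*I_{s_n}w_n-w_n\|,\qquad \|\Rcal w_n\|-\|I_{s_n}\Rcal w_n\|
$$
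are at most $1/n$. Then (\ref{eq:star}), applied to the sequence $I_{s_n}w_n$, gives $\Rcal w_n\to0$. So $\Rcal$ is compact.

\emph{The index.} The compactness of $\Rcal$ and (\ref{eq:star}) imply that $\|\Rcal_s-I_s\Rcal I_s^*\|\to0$. Indeed, otherwise a sequence of unit vectors would contradict (\ref{eq:star}) after extraction of a weak limit. Since $I_s^*I_s\to1$ strongly and $\Rcal$ is compact, the same convergence holds for products of $\Rcal_s$ and $\Rcal_s^*$. By the Stone--Weierstrass theorem,
$$
\|\psi(B_s)-I_s\psi(D_\infty)I_s^*\|\longrightarrow0\qquad\text{for all }\psi\in C_0(\R).
$$

Choose $r>0$ such that $D_\infty$ has no non-zero eigenvalue in $[-2r,2r]$. For small $s$, the operator $B_s$ then has no spectrum near $\pm r$. Its spectral projection $\Pi_s$ on $[-r,r]$ satisfies $\|\Pi_s-I_s\Pi I_s^*\|\to0$, where $\Pi$ is the projection on $\ker D_\infty$. Hence $\Pi_sI_s$ is an even $H$-isomorphism from $\ker D_\infty$ onto the range of $\Pi_s$. The non-zero eigenvalues of $B_s^2$ cancel in the graded character of this range. With (\ref{eq:braverman}) we obtain
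$$
\indice_H(D_\infty)=\indice_H(B_s)=\Qcal(Y,0).
$$

\emph{Return to $\Xcal$.} Tensoring with the Gaussian $e^{-|\eta|^2/2}\otimes1$ intertwines $D_\Xcal$ and $D_\infty$. A weak $L^2$ solution of $D_\Xcal w=\pm iw$ gives one for $D_\infty$, and so it vanishes. Thus $D_\Xcal$ is essentially self-adjoint. Its resolvent is a restriction of $\Rcal$, so it is compact. The two summands of $D_\infty$ anticommute, so $\ker D_\infty=\ker D_\Xcal\otimes\ker D_\tgot$. This is $\ker D_\Xcal$ as a graded $H$-module. \qed

\section{Proof of Theorems \ref{theo:A} and \ref{theo:B}}

Theorem \ref{theo:B}~a) follows from Theorem \ref{theo:loc}. Part b) then follows from Theorem \ref{theo:torus}, applied to $H=\Gamma_\mu$ and $Y=Y(\mu)$.

Now let $(M,\omega,\Phi)$ be a connected Spin-prequantized Hamiltonian $G$-manifold with proper moment map, so that $\Omega=\omega$. The principal cross-section theorem \cite{LMTW} says that $\Phi^{-1}(U_\sigma)=\Phi^{-1}(\sigma)$ is a connected symplectic submanifold, that $[K_\sigma,K_\sigma]$ acts trivially on it, and that $K\cdot\Phi^{-1}(\sigma)$ is dense in $M$. So $Y_\sigma=\Phi^{-1}(\sigma)$.

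If $Y_\tau\neq\emptyset$, the open set $K\cdot Y_\tau$ meets $K\cdot\Phi^{-1}(\sigma)$, which forces $\tau=\sigma$. Hence $M_\mu$ is empty if $\mu\notin\overline\sigma$, and $M_\mu=M^\sigma_\mu$ if $\mu\in\overline\sigma$. Since $Y_\sigma$ is symplectic, $M_\mu^\sigma$ is tame and every $\Gamma_\mu$-invariant compatible metric is adapted. For the same reason, the regular points are those whose stabilizer has minimal dimension. Theorem \ref{theo:B}~b) therefore gives
$$
\mm_\mu(\Qcal^G(M))=\begin{cases}\indice_{\Gamma_\mu}(D_\mu)&\text{if }\mu\in\overline\sigma,\\ 0&\text{otherwise.}\end{cases}
$$
For $G=K$ and $M$ compact, this is Theorem \ref{theo:A}. \qed

\medskip

Comparing with (\ref{eq:paradan}), we see that $\indice(D_\mu)$ is equal to the index on each of the shift desingularizations of $M^\sigma_\mu$. The following example shows the additional information it carries.

\begin{exam}\label{ex:conifold}
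{\rm Let $G=O(2)$ act on $M=\mathbb P(\C\oplus\C^2\oplus\C^2)$. The circle acts with weights $0,1,-1$, and a reflection $\gamma$ exchanges the two copies of $\C^2$. Take $\Scal=\bigwedge\T M\otimes\Ocal(n)$ with $n\geq0$, and the Fubini--Study connection. The reduced space $M_0$ has an ordinary double point at $[1:0:0]$. Its two shift desingularizations are the two small resolutions of this point. They are exchanged by $\gamma$, so the action of $\gamma$ on $M_0$ lifts to neither of them.

Up to duality, the circle-invariant part of $\Qcal^G(M)$ is $\bigoplus_{2q\leq n}\mathrm{Sym}^q\C^2\otimes\mathrm{Sym}^q\C^2$, with $\gamma$ exchanging the factors. So the Dirac operator of the singular space $M_0$ has index $\sum_{2q\leq n}(q+1)^2$, and the trace of $\gamma$ on this index is $\sum_{2q\leq n}(q+1)$.}
\end{exam}

\end{document}
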